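\documentclass[11pt,letterpaper,reqno]{amsart}
\usepackage[left=2.5cm,right=2.5cm,top=3cm,bottom=3cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\de}{\partial}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\inj}{inj}
\DeclareMathOperator{\dist}{dist}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

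\title[CMC surfaces via the heat flow]{A heat flow proof of the existence of constant mean curvature surfaces of bounded genus in 3-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gaia and Li proved that, for $H=0$ and for almost every $H>0$, a closed oriented Riemannian 3-manifold contains a branched immersed surface of constant mean curvature (CMC) $H$ whose genus does not exceed the Heegaard genus. We give a short proof of their theorem.

We equip each slice of an almost optimal sweep-out with a metric in which it is almost conformal, and move it for a bounded time by the $H$-surface heat flow. Unless the manifold already contains a CMC sphere, the flow stays smooth. The highest slice is then an approximate solution, in a norm strong enough for Rellich's theorem to produce the surface. The proof uses no perturbed functional, varifolds or bubble trees.
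\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main results}

The purpose of this paper is to give a short proof of the following theorem of F.~Gaia and X.~Li \cite[Theorem 1.1]{GL}.

\begin{thm}\label{thm:main}
Let $h$ be the Heegaard genus of a smooth, closed, connected, oriented Riemannian $3$-manifold $(\M,g)$. There is a null set $\mathcal N\subset(0,\infty)$ such that, for every $H\in[0,\infty)\setminus\mathcal N$, some closed Riemann surface of genus at most $h$ admits a non-constant branched $H$-CMC immersion into $\M$.
\end{thm}

We fix an isometric embedding $\M\subset\R^Q$, with second fundamental form $A$, and write $\times$ for the cross product on $T\M$. A \emph{branched $H$-CMC immersion} is a smooth, weakly conformal map $u$ from a connected Riemann surface to $\M$ which solves
\begin{equation}\label{eq:cmc}
\Delta u+A_u(\nabla u,\nabla u)=H\,u_x\times u_y
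\end{equation}
in conformal coordinates. The sign of $A$ is such that the left side is the part of $\Delta u$ tangent to $\M$. If $u$ is not constant, then the zeros of $du$ are isolated \cite{HW}, and away from them $u$ is an immersion whose principal curvatures add up to $H$.

The proof in \cite{GL} follows the viscosity method of T.~Rivi\`ere \cite{RivVisc}. The area is penalized by the integral of the fourth power of the second fundamental form, and almost critical points of the penalized functional converge to a parametrized varifold. One then has to show that this varifold has multiplicity one and is regular, which builds on the theory of A.~Pigati and T.~Rivi\`ere \cite{PR1,PR2,Pigati}.

We work instead with smooth maps and the Dirichlet energy. Let $\Sigma$ be the closed oriented surface of genus $h$. For a metric $\gamma$ on $\Sigma$ and a smooth map $u:\Sigma\to\M$, set
\begin{gather*}
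E(u,\gamma)=\frac12\int_\Sigma|du|^2,\qquad \Area(u)=\int_\Sigma|\de_1u\times\de_2u|,\\
\tau(u,\gamma)=\Delta u+A_u(\nabla u,\nabla u)-H\,\de_1u\times\de_2u,
\end{gather*}
where $\de_1,\de_2$ is a positive $\gamma$-orthonormal frame. Thus \eqref{eq:cmc} reads $\tau=0$. We always have $\Area\le E$, with equality exactly for weakly conformal maps.

In each conformal class on $\Sigma$ we single out a \emph{tame} metric. It is obtained from the constant curvature metric by stretching the thin parts into long flat cylinders (Lemma \ref{lem:tame}). We look for smooth maps $u_k$ and tame metrics $\gamma_k$ such that
\begin{enumerate}
\item $\|\tau(u_k,\gamma_k)\|_{L^2(\gamma_k)}\to0$;
\item $E(u_k,\gamma_k)-\Area(u_k)\to0$;
\item $0<\inf_k\Area(u_k)\le\sup_k\Area(u_k)<\infty$.
\end{enumerate}
For $H=0$ and almost every $H>0$, we show that either $\M$ contains a CMC sphere with mean curvature $H$, or such a sequence exists. Theorem \ref{thm:main} then follows from the next statement.

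\begin{thm}\label{thm:limit}
Let $H\ge0$. If there is a sequence $(u_k,\gamma_k)$ with $\gamma_k$ tame that satisfies \textup{(1)}, \textup{(2)} and \textup{(3)}, then some closed Riemann surface of genus at most $h$ admits a non-constant branched $H$-CMC immersion into $\M$.
\end{thm}

\begin{rmk}
Gaia and Li also describe the whole varifold limit of the almost critical points of their penalized functionals \cite[Theorem 1.3]{GL}. We neither use nor reprove that result. For Theorem \ref{thm:main}, a single non-constant piece of the limit is enough.
\end{rmk}

\subsection{Background on minimal and CMC surfaces}

J.~Sacks and K.~Uhlenbeck \cite{SU} found min-max minimal spheres by perturbing the Dirichlet energy. With a fourth order perturbation, D.~R.~Cheng and X.~Zhou \cite{CZ} found CMC spheres in Riemannian 3-spheres for almost every $H$; this is the case $h=0$ of Theorem \ref{thm:main}. The min-max theory of X.~Zhou and J.~Zhu \cite{ZZ} gives almost embedded CMC surfaces for every $H$, but no bound on their genus.

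In positive genus the conformal structure has to vary. For $H=0$ this was done by X.~Zhou \cite{Z1,Z2}, and recently for multi-parameter families by Cheng and Zhou \cite{CZ2}, using the harmonic replacement of T.~Colding and W.~Minicozzi \cite{CM}. We borrow a central idea from these works. One defines the width using the area, makes the slices almost conformal, and then decreases their \emph{energy}. The highest slice has no room to lose energy, so it is both almost conformal and almost critical.

The other idea at the heart of the proof is due to M.~Struwe \cite{Str88}. He combined the $H$-surface heat flow with monotonicity in $H$ to construct free boundary CMC disks for almost every $H$ in an interval. The monotonicity trick is also the source of the null set in \cite{CZ,GL}; we use it in a form close to that of L.~Jeanjean \cite{Jean}. Controlling the flow through the space-time $L^4$ norm of $du$ goes back to Struwe \cite{Str85}, and L.~Lin and L.~Wang \cite{LW} used the heat flow to tighten sweep-outs by curves.

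For $H=0$, sequences with small tension and almost conformality on degenerating surfaces were analyzed by M.~Rupflin, P.~Topping and M.~Zhu \cite{RTZ} and by T.~Huxol, M.~Rupflin and P.~Topping \cite{HRT}, in much more detail than we need. The smallness of the angular energy on collars plays a key role there. Estimates on collars for targets without bubbles appear in \cite{RT}. Our proof of Theorem \ref{thm:limit} uses instead the vanishing alternative of P.-L.~Lions \cite{Lions}.

\subsection{Overview of the arguments}

A CMC sphere has genus $0\le h$, so we may assume that $\M$ contains none. A single rescaling argument turns this assumption into the estimate
\begin{equation}\label{eq:key-intro}
\|du\|_{L^4}^2\le C\bigl(1+\|\tau(u,\gamma)\|_{L^2}\bigr)
\end{equation}
for all maps of bounded energy. Since tame metrics have uniformly bounded geometry, $C$ does not depend on the conformal class. This estimate is used twice.

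First, it bounds $du_k$ in $W^{1,2}$ along a sequence satisfying (1)--(3). If $\|du_k\|_{L^4}$ does not tend to zero, a pointed limit is the desired surface. If it does, then the Bochner formula and Wirtinger's inequality on the flat cylinders give $\Area(u_k)\to0$, contrary to (3).

Second, \eqref{eq:key-intro} shows that the flow $\de_tu=\tau(u,\gamma)$ stays smooth, with bounded energy, as long as it has dissipated little. We can therefore apply the flow to an almost optimal sweep-out. Each slice is stopped when its energy plus $H$ times its enclosed volume meets a slowly rising threshold. The highest slice of the new sweep-out must have flowed for at least one unit of time with almost no dissipation, and this gives (1) and (2).

\subsection{Organization of the paper}

Section \ref{sec:prelim} introduces the enclosed volume and tame metrics. In Section \ref{sec:limit} we prove \eqref{eq:key-intro} and Theorem \ref{thm:limit}. Section \ref{sec:flow} contains the estimate for the flow, and Section \ref{sec:minmax} the min-max argument and the proof of Theorem \ref{thm:main}. The classical theorems that we quote are stated in Appendix \ref{app}.

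\section{Preliminaries}\label{sec:prelim}

Spaces of maps and of metrics carry the $C^\infty$ topology. We regard maps into $\M$ as $\R^Q$-valued when we differentiate them, write $\|\cdot\|_p$ for the $L^p$ norm on $\Sigma$, and omit the metric from the notation when it is clear. Constants $C$ depend only on $\M$, $H$, $h$, and on the energy bound if one is assumed. Note that
\begin{equation}\label{eq:scaling}
\text{replacing $\gamma$ by $\lambda^2\gamma$ preserves $E$ and divides both $\|\tau\|_2$ and $\|du\|_4^2$ by $\lambda$.}
\end{equation}

Let $\omega$ be the volume form of $\M$. The \emph{volume swept} by a smooth path $U:[s_0,s_1]\times\Sigma\to\M$ is $\int U^*\omega$. By Stokes' theorem it is invariant under homotopies with fixed ends. It is therefore defined for every continuous path in $C^\infty(\Sigma,\M)$, by passing to a homotopic smooth path. It is additive under concatenation and continuous in $s_1$. If $u(t)$ is a smooth path and $V(t)$ is the volume swept up to time $t$, then $V'=\int_\Sigma\langle\de_tu,\de_1u\times\de_2u\rangle$. Hence, for a fixed metric,
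\begin{equation}\label{eq:variation}
\frac{d}{dt}\bigl(E(u(t))+HV(t)\bigr)=-\int_\Sigma\langle\tau(u),\de_tu\rangle .
\end{equation}

Next we choose the metrics on $\Sigma$.

\begin{lemma}\label{lem:tame}
There is a continuous map $\gamma\mapsto\hat\gamma$ on the space of metrics on $\Sigma$ such that $\hat\gamma$ is conformal to $\gamma$ and has the following properties, with constants depending only on $h$.
\begin{enumerate}[label=\textup{(T\arabic*)}]
\item The injectivity radius is at least $C^{-1}$, and the Gauss curvature satisfies $|\nabla^jK|\le C_j$ for all $j\ge0$.
\item Outside a set $\Sigma_{\rm core}$ of area at most $C$, the surface is a disjoint union of flat cylinders, each the product of an interval and a circle of length between $1$ and $2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\gamma^0$ be the constant curvature metric of Theorem \ref{thm:unif}. If $h=0$, take $\hat\gamma=\gamma^0$ and $\Sigma_{\rm core}=\Sigma$. If $h=1$, scale $\gamma^0$ so that a shortest closed geodesic has length $1$, and let $\Sigma_{\rm core}$ be that geodesic.

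Let $h\ge2$, and put $y(x)=\sinh\inj_{\gamma^0}(x)$. By Theorem \ref{thm:collar}, on each component of $\{y<1\}$ we have
\[
\gamma^0=dr^2+\ell^2\cosh^2r\,d\theta^2,\qquad y=\sinh(\ell/2)\cosh r,\qquad\theta\in\R/\Z .
\]
Fix a smooth non-decreasing function $f$ with $f(y)=y$ for $y\le\frac14$ and $f(y)=\frac12$ for $y\ge\frac34$. Set
\[
\hat\gamma=f(y)^{-2}\gamma^0,\qquad \Sigma_{\rm core}=\{y\ge\tfrac14\}.
\]
This metric is smooth. It depends continuously on $\gamma$, because $\gamma^0$, its injectivity radius, and its short closed geodesics (which are non-degenerate) all do. The core has area at most $16\cdot4\pi(h-1)$. On $\{y<\frac14\}$,
\[
\hat\gamma=\frac{dr^2}{\sinh^2(\ell/2)\cosh^2r}+\frac{\ell^2}{\sinh^2(\ell/2)}\,d\theta^2,
\]
which is a product metric with circles of length $\ell/\sinh(\ell/2)\in[1,2]$. This proves (T2).

With respect to $\gamma^0$ we have $\nabla^2r=\tanh r\,(\gamma^0-dr^2)$, so all covariant derivatives of $\log y$ of positive order are uniformly bounded on $\{y<1\}$. Hence $\log f(y)$ and all its derivatives are uniformly bounded on $\{y>\frac18\}$. As $\hat\gamma$ is flat on $\{y<\frac14\}$, the curvature bounds follow. Finally, $|d\log y|_{\hat\gamma}\le\frac12$ on $\{y<1\}$, so every $\hat\gamma$-ball of radius $\frac14$ lies in $\{y<\frac14\}$ or in $\{y>\frac18\}$. In the first region $\hat\gamma$ is the flat metric above. In the second, $4\gamma^0\le\hat\gamma\le64\gamma^0$ and $\inj_{\gamma^0}$ is bounded below. In both cases the area of the ball is bounded below. Together with the curvature bound, this bounds the injectivity radius from below \cite{CGT}.
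\end{proof}

\begin{definition}
A metric on $\Sigma$ is \emph{tame} if it equals $\hat\gamma$ for some $\gamma$.
\end{definition}

A tame metric is flat outside its core. Hence, if $\gamma$ is tame and $\lambda\ge1$, the metric $\lambda^2\gamma$ satisfies (T1) and
\begin{equation}\label{eq:K}
\|K\|_1+\|K\|_2\le C,
\end{equation}
with constants independent of $\lambda$.

\begin{lemma}\label{lem:ineq}
Let $\gamma$ be tame and $\lambda\ge1$. With respect to $\lambda^2\gamma$, every smooth $\R^Q$-valued function or $1$-form $w$ and every smooth $u:\Sigma\to\M$ satisfy
\begin{align}
\|w\|_4^4&\le C\Bigl(\sup_{x\in\Sigma}\int_{B_1(x)}|w|^2\Bigr)\bigl(\|\nabla w\|_2^2+\|w\|_2^2\bigr),\label{eq:lady}\\
\|\nabla du\|_2&\le C\bigl(\|\tau(u)\|_2+\|du\|_4^2+\|du\|_4\bigr).\label{eq:bochner}
\end{align}
With respect to $\gamma$ itself, we also have
\begin{equation}\label{eq:area}
\Area(u)\le C\bigl(\|du\|_4^2+\|du\|_2\|\nabla du\|_2\bigr).
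\end{equation}
\end{lemma}

\begin{proof}
By (T1), we can cover $\Sigma$, with bounded overlap, by balls $B$ of a fixed radius $r_0\le1$ which are uniformly bi-Lipschitz to a Euclidean disk. The embedding $W^{1,1}(B)\subset L^2(B)$, applied to $|w|^2$, gives Ladyzhenskaya's inequality
\[
\int_B|w|^4\le C\int_B|w|^2\int_B\bigl(|\nabla w|^2+|w|^2\bigr).
\]
Summing over the balls proves \eqref{eq:lady}.

The integrated Bochner formula for the components of $u$ reads $\|\nabla du\|_2^2=\|\Delta u\|_2^2-\int K|du|^2$. Since $|\Delta u|\le|\tau(u)|+C|du|^2$ and $\int|K||du|^2\le\|K\|_2\|du\|_4^2$, we get \eqref{eq:bochner} from \eqref{eq:K}.

The core contributes at most $\int_{\Sigma_{\rm core}}|du|^2\le C\|du\|_4^2$ to the area of $u$. On the union $Z$ of the cylinders, let $e$ be the parallel unit vector field tangent to the circles. The derivative $\de_eu$ has mean zero on each circle, so Wirtinger's inequality gives $\int_Z|\de_eu|^2\le C\int_Z|\de_e\de_eu|^2\le C\|\nabla du\|_2^2$. The area element of $u$ on $Z$ is at most $|\de_eu||du|$, and \eqref{eq:area} follows.
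\end{proof}

\section{Limits of almost CMC maps}\label{sec:limit}

In this section $H\ge0$ is arbitrary. By an \emph{$H$-sphere} we mean a non-constant branched $H$-CMC immersion $S^2\to\M$.

\begin{lemma}\label{lem:limit}
Let $\gamma_k$ be tame metrics, $\lambda_k\ge1$, and let $u_k:\Sigma\to\M$ be smooth maps with $\sup_kE(u_k,\gamma_k)<\infty$. Assume that, with respect to $\lambda_k^2\gamma_k$,
\[
\|\tau(u_k)\|_2\to0\qquad\text{and}\qquad\|du_k\|_4\to b\in(0,\infty).
\]
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $\lambda_k\to\infty$, then $\M$ contains an $H$-sphere.
\item If $E(u_k,\gamma_k)-\Area(u_k)\to0$, then the conclusion of Theorem \ref{thm:limit} holds.
\end{enumerate}
\end{lemma}

\begin{proof}
We use the metrics $\lambda_k^2\gamma_k$ and pass to subsequences freely. By \eqref{eq:bochner}, $du_k$ is bounded in $W^{1,2}$. Since $b>0$, inequality \eqref{eq:lady} with $w=du_k$ gives points $x_k$ such that
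\begin{equation}\label{eq:nonvanishing}
\liminf_{k\to\infty}\int_{B_1(x_k)}|du_k|^2>0 .
\end{equation}
By (T1) and Theorem \ref{thm:CG}, the pointed surfaces $(\Sigma,\lambda_k^2\gamma_k,x_k)$ converge smoothly to a complete connected surface $S$, through embeddings $\phi_k$ of an exhaustion of $S$ into $\Sigma$. We may orient $S$ so that the $\phi_k$ preserve orientation. By \eqref{eq:K}, $\int_S|K|<\infty$. So Theorem \ref{thm:huber} shows that $S$ is conformally a closed Riemann surface $\overline S$ with finitely many points removed. The complement in $\overline S$ of small disks around these points embeds in $\Sigma$, and therefore $\overline S$ has genus at most $h$.

The maps $u_k\circ\phi_k$ are bounded in $W^{2,2}_{\rm loc}(S)$. By Rellich's theorem they converge to a map $u:S\to\M$, weakly in $W^{2,2}_{\rm loc}$ and strongly in $W^{1,p}_{\rm loc}$ for all $p<\infty$. The limit has finite energy, solves \eqref{eq:cmc}, and is non-constant by \eqref{eq:nonvanishing}. As $du\in L^p_{\rm loc}$ for all $p<\infty$, linear elliptic regularity shows that $u$ is smooth. By Theorem \ref{thm:removable}, it extends to a smooth solution on $\overline S$. It remains to check conformality.

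In case (b), the non-negative functions $\frac12|du_k|^2-|\de_1u_k\times\de_2u_k|$ tend to zero in $L^1$. By the strong local convergence, $u$ is weakly conformal.

In case (a), $S$ is the Euclidean plane, so $\overline S=S^2$. By \eqref{eq:cmc}, $\Delta u$ is orthogonal to $u_x$ and $u_y$. Hence the Hopf differential $\langle u_z,u_z\rangle\,dz^2$ is holomorphic on $S^2$, and so it vanishes.
\end{proof}

Part (a) gives the main estimate.

\begin{proposition}\label{prop:key}
Assume that $\M$ contains no $H$-sphere. For every $\Lambda>0$ there is a constant $C$ such that
\[
\|du\|_4^2\le C\bigl(1+\|\tau(u,\gamma)\|_2\bigr)
\]
for all tame metrics $\gamma$ and all smooth maps $u:\Sigma\to\M$ with $E(u,\gamma)\le\Lambda$.
\end{proposition}

\begin{proof}
Otherwise there are pairs $(u_k,\gamma_k)$ with energy at most $\Lambda$ such that
\[
\lambda_k:=\|du_k\|_4^2\ge k\bigl(1+\|\tau(u_k)\|_2\bigr).
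\]
By \eqref{eq:scaling}, in the metric $\lambda_k^2\gamma_k$ we have $\|du_k\|_4=1$ and $\|\tau(u_k)\|_2\le1/k$. Since $\lambda_k\to\infty$, Lemma \ref{lem:limit}(a) produces an $H$-sphere.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:limit}]
We may assume that $\M$ contains no $H$-sphere. The energies are bounded by (2) and (3). By (1) and Proposition \ref{prop:key}, along a subsequence $\|du_k\|_4\to b<\infty$. If $b=0$, then \eqref{eq:bochner} gives $\|\nabla du_k\|_2\to0$, and \eqref{eq:area} gives $\Area(u_k)\to0$, contradicting (3). So $b>0$, and Lemma \ref{lem:limit}(b) applies with $\lambda_k=1$.
\end{proof}

\section{Regularity of the heat flow}\label{sec:flow}

For a fixed metric $\gamma$, the $H$-surface heat flow is the semilinear parabolic system
\begin{equation}\label{eq:flow}
\de_tu=\tau(u,\gamma).
\end{equation}
Its short time theory is recalled in Theorem \ref{thm:short}. By \eqref{eq:variation}, it decreases $E+HV$ at the rate $\|\tau(u)\|_2^2$. When $H>0$ the energy itself may increase, so we need the following estimate.

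\begin{proposition}\label{prop:flow}
Assume that $\M$ contains no $H$-sphere. For every $L\ge1$ there are $\delta_0>0$ and $C$ with the following property. Let $\gamma$ be tame, and let $u$ be a smooth solution of \eqref{eq:flow} on $[0,T)$ such that
\[
0<T\le L,\qquad E(u(0))\le L,\qquad\delta:=\int_0^T\|\tau(u(t))\|_2^2\,dt\le\delta_0 .
\]
Then $u$ extends smoothly beyond time $T$, and
\[
E(u(T))\le L+1,\qquad T\,\|\tau(u(T))\|_2^2\le C\delta .
\]
\end{proposition}

\begin{proof}
Write $w=\de_tu=\tau(u)$, and take $\delta_0\le1$.

\smallskip
\noindent\textbf{Step 1.} \emph{The energy stays below $L+1$.}
Suppose that $E\le L+1$ on $[0,t]$. Proposition \ref{prop:key} with $\Lambda=L+1$ gives
\begin{equation}\label{eq:L4}
\int_0^t\|du\|_4^4\le C\int_0^t\bigl(1+\|w\|_2^2\bigr)\le C .
\end{equation}
By \eqref{eq:variation},
\[
\frac{d}{dt}E(u)=-\|w\|_2^2-H\int_\Sigma\langle w,\de_1u\times\de_2u\rangle\le H\|w\|_2\|du\|_4^2 .
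\]
Hence $E(u(t))\le L+C\sqrt\delta\le L+\frac12$ if $\delta_0$ is small. By continuity, this bound and \eqref{eq:L4} hold for all $t<T$.

\smallskip
\noindent\textbf{Step 2.} \emph{The norm $\|w\|_2$ grows by at most a constant factor.}
Differentiating \eqref{eq:flow} in time gives
\[
|\de_tw-\Delta w|\le C\bigl(|du|^2|w|+|du||dw|\bigr).
\]
We multiply the equation for $w$ by $w$ and integrate. Young's inequality and \eqref{eq:lady} yield
\begin{align*}
\frac{d}{dt}\|w\|_2^2+\|dw\|_2^2&\le C\int_\Sigma|du|^2|w|^2\le C\|du\|_4^2\|w\|_4^2\\
&\le C\|du\|_4^2\|w\|_2\bigl(\|dw\|_2+\|w\|_2\bigr)\le\|dw\|_2^2+C\bigl(1+\|du\|_4^4\bigr)\|w\|_2^2 .
\end{align*}
By \eqref{eq:L4} and Gronwall's lemma,
\begin{equation}\label{eq:gronwall}
\|w(t)\|_2^2\le C\|w(t')\|_2^2\qquad\text{for }0\le t'\le t<T .
\end{equation}

\smallskip
\noindent\textbf{Step 3.} \emph{Conclusion.}
Taking $t'=0$ in \eqref{eq:gronwall}, we see that $\|\tau(u(t))\|_2$ is bounded on $[0,T)$. By Proposition \ref{prop:key} and \eqref{eq:bochner}, so is $\|u(t)\|_{W^{2,2}}$. By Theorem \ref{thm:short}, the solution extends beyond $T$. Now let $t\to T$ in \eqref{eq:gronwall} and integrate over $t'\in[0,T]$.
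\end{proof}

\section{Existence of CMC immersions of bounded genus}\label{sec:minmax}

\subsection{Min-max setup}

For a continuous path $\{u_s\}_{s\in[0,1]}$ in $C^\infty(\Sigma,\M)$, let $V(s)$ denote the volume swept over $[0,s]$.

\begin{definition}
The path $\{u_s\}$ is a \emph{sweep-out} if $\Area(u_0)=\Area(u_1)=0$ and $V(1)=\vol(\M)$.
\end{definition}

The slices need not be immersed. To see that sweep-outs exist, take a Heegaard splitting $\M=N_1\cup N_2$ with $\Sigma=\de N_1=-\de N_2$. View each handlebody $N=N_i$ as a ball with $h$ handles $D^2\times[0,1]$ attached. Map the ball to its center. Map each handle, through its $[0,1]$ coordinate, to a smooth loop based at the center which runs once through that handle and is constant near its ends. This defines a smooth map $N\to N$ of rank at most one that induces the identity on $\pi_1$. As $N$ is aspherical, there is a smooth homotopy from this map to the identity. By Stokes' theorem on $[0,1]\times N$, the restriction of the homotopy to $\de N$ sweeps the volume $\vol(N)$. The path for $N_1$, followed by the reversed path for $N_2$, is a sweep-out.

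The next lemma shows that the highest slice of a sweep-out cannot have small area. As in \cite[Section 5]{GL}, the reason is the isoperimetric inequality.

\begin{lemma}\label{lem:iso}
For each $H\ge0$ there is $a>0$ such that, for every sweep-out and every $s_0$ with $\Area(u_{s_0})\le a$,
\[
\Area(u_{s_0})+HV(s_0)+a\le\max_{s\in[0,1]}\bigl(\Area(u_s)+HV(s)\bigr).
\]
\end{lemma}

\begin{proof}
We first claim that
\begin{equation}\label{eq:iso}
\dist\bigl(V(s),\vol(\M)\Z\bigr)\le C_0\Area(u_s)^{3/2},
\end{equation}
with $C_0$ depending only on $\M$. Let $U:[0,s]\times\Sigma\to\M$ be a smooth path homotopic, with fixed ends, to the given one. Let $\theta:\M\to\Z$ count the preimages under $U$ with signs. By the area formula $\int_\M\theta=V(s)$, and for every smooth vector field $X$ on $\M$,
\[
\int_\M\theta\operatorname{div}X=\int U^*d(\iota_X\omega)=\int_\Sigma u_s^*\iota_X\omega-\int_\Sigma u_0^*\iota_X\omega\le\|X\|_{L^\infty}\Area(u_s).
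\]
Thus $\theta$ has total variation at most $\Area(u_s)$. The Sobolev--Poincar\'e inequality for $BV$ functions on $\M$ gives $\|\theta-\bar\theta\|_{L^{3/2}}\le C\Area(u_s)$, where $\bar\theta$ is the mean of $\theta$. Let $n$ be an integer closest to $\bar\theta$. Since $\theta$ is integer valued, $|\theta-n|\le2|\theta-\bar\theta|$ and $|\theta-n|\le|\theta-n|^{3/2}$. Therefore
\[
|V(s)-n\vol(\M)|\le\int_\M|\theta-n|^{3/2}\le C_0\Area(u_s)^{3/2},
\]
as claimed.

Choose $a>0$ so that $C_0(4a)^{3/2}\le\vol(\M)/3$ and $HC_0(4a)^{3/2}\le a$. Let $I$ be the component of $\{s:\Area(u_s)\le4a\}$ containing $s_0$. By \eqref{eq:iso} and continuity, there is a single integer $n$ such that $|V-n\vol(\M)|\le C_0(4a)^{3/2}$ on $I$. As $V(1)-V(0)=\vol(\M)$, we have $I\ne[0,1]$. So $\Area(u_{s_1})=4a$ at an endpoint $s_1$ of $I$. Then $\Area+HV$ is at least $Hn\vol(\M)+3a$ at $s_1$, and at most $Hn\vol(\M)+2a$ at $s_0$.
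\end{proof}

For $\eps\ge0$, define the width
\[
\W_H(\eps)=\inf_{\{u_s\}}\ \max_{s\in[0,1]}\bigl((1+\eps)\Area(u_s)+HV(s)\bigr),
\]
where the infimum is over all sweep-outs. Taking $s_0=1$ in Lemma \ref{lem:iso}, we get
\begin{equation}\label{eq:gap}
\W_H(0)\ge H\vol(\M)+a .
\end{equation}

\begin{lemma}\label{lem:mono}
For $H=0$ and for almost every $H>0$, there is $L\ge1$ such that
\begin{equation}\label{eq:mono}
\W_H(\eps)<\W_H(0)+(L-1)\eps\qquad\text{for all sufficiently small }\eps>0 .
\end{equation}
\end{lemma}

\begin{proof}
We have $\W_0(\eps)=(1+\eps)\W_0(0)$, which settles the case $H=0$. For $H>0$ we have $\W_H(\eps)=H\,m\bigl((1+\eps)/H\bigr)$, where $m(\lambda)=\inf\max(\lambda\Area+V)$. The function $m$ is finite and non-decreasing on $(0,\infty)$, hence differentiable almost everywhere. If it is differentiable at $1/H$, then \eqref{eq:mono} holds for any $L>1+m'(1/H)$.
\end{proof}

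To pass from area to energy we use the induced metrics, as in \cite{CM,Z1,Z2}. No reparametrization of the slices is needed.

\begin{lemma}\label{lem:conformal}
For every sweep-out $\{u_s\}$ and every $\eta>0$, there is a continuous path $\{\gamma_s\}$ of tame metrics with $E(u_s,\gamma_s)\le\Area(u_s)+\eta$ for all $s\in[0,1]$.
\end{lemma}

\begin{proof}
Fix a metric $g_*$ on $\Sigma$. For $\rho>0$, put $g_s=u_s^*g+\rho g_*$ and $\gamma_s=\hat g_s$. Since $u_s^*g\le g_s$, we have $|du_s|_{g_s}^2\le2$. So $E(u_s,\gamma_s)=E(u_s,g_s)$ is at most the area of $(\Sigma,g_s)$, which tends to $\Area(u_s)$ uniformly in $s$ as $\rho\to0$.
\end{proof}

\subsection{The deformation argument}

\begin{proposition}\label{prop:deform}
Let $H\ge0$ and $L\ge1$ satisfy \eqref{eq:mono}, and assume that $\M$ contains no $H$-sphere. For every sufficiently small $\eps>0$ there are a smooth map $v:\Sigma\to\M$ and a tame metric $\gamma$ such that
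\[
\|\tau(v,\gamma)\|_2^2\le C\eps,\qquad E(v,\gamma)-\Area(v)\le L\eps,\qquad a\le\Area(v)\le L+1,
\]
where $C$ does not depend on $\eps$.
\end{proposition}

\begin{proof}
Write $c=\W_H(0)$. Let $\eps$ be so small that \eqref{eq:mono} holds, $2\eps\le a$, and $L\eps\le\delta_0$, where $\delta_0$ is given by Proposition \ref{prop:flow}. By \eqref{eq:mono} and Lemma \ref{lem:conformal}, there are a sweep-out $\{u_s\}$ and a continuous path of tame metrics $\{\gamma_s\}$ such that, for all $s$,
\begin{equation}\label{eq:start}
(1+\eps)E(u_s,\gamma_s)+HV(s)<c+(L-1)\eps,\qquad E(u_s,\gamma_s)\le\Area(u_s)+\eps .
\end{equation}
Let $u_s(t)$ be the maximal solution of \eqref{eq:flow} for the metric $\gamma_s$ with $u_s(0)=u_s$. Let $V_s(t)$ be $V(s)$ plus the volume swept by this solution up to time $t$. Define
\[
G_s(t)=E(u_s(t),\gamma_s)+HV_s(t)-c+\eps(1-t).
\]
By \eqref{eq:variation} and \eqref{eq:start},
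\begin{equation}\label{eq:G}
G_s'(t)=-\|\tau(u_s(t))\|_2^2-\eps,\qquad G_s(0)+\eps E(u_s,\gamma_s)<L\eps .
\end{equation}

\smallskip
\noindent\textbf{Step 1.} \emph{The stopping time $T(s)=\min\{t\ge0:G_s(t)\le0\}$ is well defined and continuous.}
If $G_s(0)\le0$, then $T(s)=0$. Suppose that $G_s(0)>0$. Then \eqref{eq:G} gives
\begin{equation}\label{eq:budget}
E(u_s,\gamma_s)<L,\qquad\text{and}\qquad\eps t+\int_0^t\|\tau(u_s(t'))\|_2^2\,dt'<L\eps\quad\text{whenever }G_s(t)\ge0 .
\end{equation}
If $G_s$ were positive on the whole maximal interval of existence, this interval would have length at most $L$, and Proposition \ref{prop:flow} would extend the solution beyond it. So $G_s$ vanishes at some time $T(s)$ in the interval of existence, and $T(s)<L$ by \eqref{eq:budget}.

By Theorem \ref{thm:short}, $G_s(t)$ is defined and continuous on a relatively open neighborhood of $\{(s,t):0\le t\le T(s)\}$ in $[0,1]\times[0,\infty)$. Since it is strictly decreasing in $t$, the function $T$ is continuous.

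\smallskip
\noindent\textbf{Step 2.} \emph{The maps $v_s=u_s(T(s))$ form a sweep-out.}
For $s\in\{0,1\}$ we have $E(u_s,\gamma_s)\le\eps$ by \eqref{eq:start}. Hence, by \eqref{eq:gap},
\[
G_s(0)\le H\vol(\M)-c+2\eps\le2\eps-a\le0 .
\]
Thus $T(0)=T(1)=0$, and the end slices do not move. The region under the graph of $T$ provides a homotopy with fixed ends, which shows that the volume swept by the new path over $[0,s]$ is $V_s(T(s))$. For $s=1$ this equals $\vol(\M)$.

\smallskip
\noindent\textbf{Step 3.} \emph{The highest slice has the required properties.}
Let $s$ maximize $\Area(v_s)+HV_s(T(s))$. By Lemma \ref{lem:iso}, $\Area(v_s)>a$. By Step 2, the maximum is at least $c$, and therefore
\[
0\ge G_s(T(s))\ge\bigl(E(v_s,\gamma_s)-\Area(v_s)\bigr)+\eps\bigl(1-T(s)\bigr).
\]
The first bracket is non-negative, so $T(s)\ge1$. In particular $G_s(0)>0$ and $G_s(T(s))=0$. Since $T(s)<L$, the same inequality gives $E(v_s,\gamma_s)-\Area(v_s)\le L\eps$. Finally, by \eqref{eq:budget}, Proposition \ref{prop:flow} applies on $[0,T(s))$ with $\delta\le L\eps$. It yields
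\[
\Area(v_s)\le E(v_s,\gamma_s)\le L+1,\qquad\|\tau(v_s,\gamma_s)\|_2^2\le C\eps/T(s)\le C\eps .
\]
We take $v=v_s$ and $\gamma=\gamma_s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $H\ge0$ be as in Lemma \ref{lem:mono}. If $\M$ contains an $H$-sphere, we are done. Otherwise, Proposition \ref{prop:deform} with $\eps\to0$ gives a sequence satisfying (1), (2) and (3), and Theorem \ref{thm:limit} applies.
\end{proof}

\appendix
\section{Classical results}\label{app}

We state here the standard theorems used above.

\begin{thm}[Uniformization with parameters \cite{AB,EE,ES}]\label{thm:unif}
For a metric $\gamma$ on $\Sigma$, let $\gamma^0$ be the conformal metric of curvature $-1$ if $h\ge2$, and the flat conformal metric of area $1$ if $h=1$. If $h=0$, let $\gamma^0$ be the pull-back of the round metric under the biholomorphism $(\Sigma,\gamma)\to\C\cup\{\infty\}$ that sends three fixed points to $0,1,\infty$. Then $\gamma\mapsto\gamma^0$ is continuous in the $C^\infty$ topology.
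\end{thm}

\begin{thm}[Collar theorem {\cite[Theorems 4.1.1 and 4.1.6]{Buser}}]\label{thm:collar}
On a closed oriented hyperbolic surface, each component of $\{\sinh\inj<1\}$ is a tubular neighborhood of a simple closed geodesic. If $\ell$ is its length and $r$ is the signed distance to it, then on this component the metric is $dr^2+\ell^2\cosh^2r\,d\theta^2$ with $\theta\in\R/\Z$, and $\sinh\inj=\sinh(\ell/2)\cosh r$.
\end{thm}

In \cite{Buser} the last formula is written in terms of the distance to the boundary of the collar, whose half-width is $\operatorname{arsinh}(1/\sinh(\ell/2))$.

\begin{thm}[Cheeger--Gromov compactness {\cite[Theorem 2.3]{Ham}}]\label{thm:CG}
Let $(S_k,g_k,x_k)$ be complete connected pointed surfaces satisfying \textup{(T1)} with uniform constants. Along a subsequence, there are a complete connected pointed surface $(S,g_\infty,x_\infty)$, an exhaustion of $S$ by connected open sets $\Omega_k\ni x_\infty$, and embeddings $\phi_k:\Omega_k\to S_k$ such that $\phi_k(x_\infty)=x_k$ and $\phi_k^*g_k\to g_\infty$ in $C^\infty_{\rm loc}$.
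\end{thm}

\begin{thm}[Huber \cite{Huber}]\label{thm:huber}
A complete connected oriented surface with $\int|K|<\infty$ is conformally equivalent to a closed Riemann surface minus a finite, possibly empty, set.
\end{thm}

\begin{thm}[Removable singularities; see \cite{SU,Gruter,Riv}]\label{thm:removable}
A smooth solution of \eqref{eq:cmc} on a punctured disk, with values in $\M$ and finite energy, extends smoothly to the disk.
\end{thm}

\begin{proof}
A point has zero capacity, so $u$ is a bounded $W^{1,2}$ weak solution on the whole disk. Extend $A$ and $\omega$ to $\R^Q$ by orthogonal projection onto $T\M$, and write $\nabla^\perp=(-\de_y,\de_x)$. Then \eqref{eq:cmc} reads $-\Delta u^i=\sum_k\Omega^i_k\cdot\nabla u^k$, where
\[
\Omega^i_k=\sum_j\bigl(A^i_{jk}(u)-A^k_{ji}(u)\bigr)\nabla u^j-\frac H2\sum_j\omega_{ijk}(u)\nabla^\perp u^j
\]
is in $L^2$ and antisymmetric in $i,k$. Every $W^{1,2}$ solution of such a system on a disk is continuous \cite[Theorem I.1]{Riv}. Continuous weak solutions of systems with smooth coefficients and quadratic growth, such as \eqref{eq:cmc}, are smooth \cite[Chapter VI]{Giaq}.
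\end{proof}

\begin{thm}[Short time existence; see {\cite[Chapter 15]{Taylor}}]\label{thm:short}
For every metric $\gamma$ and every smooth $u_0:\Sigma\to\M$, the flow \eqref{eq:flow} has a unique smooth solution with $u(0)=u_0$ on a maximal interval $[0,T_*)$, $T_*>0$. The set of triples $(u_0,\gamma,t)$ with $t<T_*$ is open, and $u(t)$ is a continuous function on it. If $T_*<\infty$, then $\|u(t)\|_{W^{2,2}}$ is unbounded on $[0,T_*)$.
\end{thm}

\begin{proof}
This is the usual theory of semilinear parabolic systems, applied as for the harmonic map flow. Let $\Pi$ be the nearest point projection onto $\M$. For $u$ with values near $\M$, consider
\[
\de_tu-\Delta u=-D^2\Pi_u(\nabla u,\nabla u)-H\,\de_1(\Pi\circ u)\times\de_2(\Pi\circ u).
\]
This system agrees with \eqref{eq:flow} for maps into $\M$. It has a unique smooth solution for a short time, which continues as long as $u$ stays near $\M$ and $|du|$ stays bounded. The vector $\nu=u-\Pi\circ u$ is normal to $\M$ at $\Pi\circ u$, while $(\de_t-\Delta)\nu$ is tangent. Hence $\int|\nu|^2$ is non-increasing, and $u$ stays in $\M$.

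On every interval $[0,T]$ with $T<T_*$, the linearized initial value problem is invertible in parabolic H\"older spaces of any order. Openness and continuous dependence on $(u_0,\gamma)$ thus follow from the implicit function theorem.

Finally, a bound for $u(t)$ in $W^{2,2}$ bounds $du$ in $L^8$, and so bounds $\de_tu-\Delta u$ in $L^4$. Since $\|\nabla e^{t\Delta}\|_{L^4\to L^\infty}\le C_\gamma t^{-3/4}$, Duhamel's formula then bounds $|du|$ on finite time intervals.
\end{proof}

\end{document}
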